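\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}_{A}}

\begin{document}

\title{Unique continuation and failure of observability\\
for the neutron transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-speed neutron transport equation in a homogeneous bounded
body, with an arbitrary mean free path. Although the boundary is absorbing, we
show that it reflects the analytic singularities of the density according to
the billiard law. This gives backward uniqueness for the density. In a convex
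body it also gives unique continuation from any open set, with no condition
linking the mean free path to the initial data. On the other hand, null
controllability requires every billiard path to meet the closure of the control
region. In a smooth, positively curved convex body, observability from an
interior region therefore fails for every mean free path and every time,
whereas it holds for the limiting diffusion equation. The proof combines a
microlocal antilocality property of the collision integral with Kashiwara's
watermelon theorem.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^{d}$, $d\geq2$, be a bounded open set which is convex or
has a $C^{2}$ boundary. We give $\Sp$ its uniform probability measure and write
$\av{\cdot}$ for the average in $v\in\Sp$. Our subject is the neutron transport
equation
\begin{equation}
\left\{
\begin{array}{ll}
\partial_{t}f+\dfrac{1}{\epsilon}v\cdot\nabla f
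+\dfrac{a}{\epsilon^{2}}\left(f-\av{f}\right)=0
& \text{in }(0,+\infty)\times\Omega\times\Sp\text{ ,}\\[2mm]
f=0 & \text{on }(0,+\infty)\times(\partial\Omega\times\Sp)_{-}\text{ ,}\\[1mm]
f(0,\cdot,\cdot)=f_{0}\in L^{2}(\Omega\times\Sp)\text{ .} &
\end{array}
\right. \tag{1.1}\label{1.1}
\end{equation}
Here $(\partial\Omega\times\Sp)_{-}$ is the incoming boundary, $\epsilon>0$
measures the mean free path, and the opacity $a$ is a positive constant. We call
$\av{f}$ the density. Given a nonempty open set $\omega\subset\Omega$, two
questions arise.

\begin{itemize}
\item Unique continuation: what can be said of a solution which vanishes on
$\omega$?

\item Observability: is there a constant $C$ such that all solutions satisfy
\begin{equation}
\Vert f(T)\Vert_{L^{2}(\Omega\times\Sp)}\leq
C\Vert f\Vert_{L^{2}((0,T)\times\omega\times\Sp)}\text{ ?}
\tag{1.2}\label{1.2}
\end{equation}
\end{itemize}

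As $\epsilon\to0$, the density converges to a solution of the Dirichlet problem
for $\partial_{t}u=\frac{1}{da}\Delta u$ (see \cite{BSS}, \cite{DL}). This
equation is observable from every $\omega$ (see \cite{LR}, \cite{FI}). Bardos
and Phung \cite{BP} used the diffusion limit to prove that, for $p>2$,
\begin{equation*}
\left(1-C\epsilon^{\frac{1}{2p}}\mathbb{M}_{p}e^{\sigma}\right)
\Vert\av{f_{0}}\Vert_{L^{2}(\Omega)}\leq
e^{\sigma}\Vert\av{f}(T)\Vert_{L^{2}(\omega)}\text{ ,}\qquad
\sigma=c\left(1+\tfrac{1}{T}+T\mathbb{F}\right),
\end{equation*}
where $\mathbb{M}_{p}=\Vert f_{0}\Vert_{L^{2p}}/\Vert\av{f_{0}}\Vert_{L^{2}}$
and $\mathbb{F}=\Vert\av{f_{0}}\Vert_{L^{2}}^{2}/\Vert\av{f_{0}}\Vert_{H^{-1}}^{2}$.
Their result allows a $C^{2}$ opacity and Fokker--Planck scattering. For a given
$\epsilon$, it carries information only on data with
$\mathbb{F}\lesssim\ln(1/\epsilon)$.

At fixed $\epsilon$, exact controllability from the whole incoming boundary was
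established by Klibanov and Yamamoto \cite{KY} (see also \cite{A}). For the wave
equation, observability is governed by the geometric control condition on
reflected rays (see \cite{Ra}, \cite{BLR}). Geometric conditions also appear in
the passage from damped waves to the heat equation \cite{LZZ}, and in the trend
to equilibrium for the linear Boltzmann equation \cite{HL}. In (\ref{1.1}),
however, no particle is reflected. Every free trajectory leaves $\Omega$ in a
time $O(\epsilon)$, and in a convex body the semigroup is eventually compact
\cite{J}. One might thus expect (\ref{1.2}) to hold for every $\omega$, as it
does in the limit. To our knowledge, neither question had been settled for a
small set $\omega$ and a fixed $\epsilon$.

We begin with unique continuation. Put $D=\operatorname{diam}\Omega$ and
$L=\sup_{x\in\Omega}\operatorname{dist}(x,\omega)$. Note that $L<D$.

\begin{thm}
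\label{theorem1.1} Let $\epsilon>0$ and let $f$ solve (\ref{1.1}).
\begin{description}
\item[$i)$] If $\av{f}=0$ in $(T_{1},T_{2})\times\Omega$ for some
$0\leq T_{1}<T_{2}$, then $\av{f}=0$ in $(0,T_{2})\times\Omega$ and
$\av{f_{0}}=0$. In particular, if $f(T)=0$ at one time $T>0$, then
$\av{f}\equiv0$.

\item[$ii)$] Let $\Omega$ be convex. If $\av{f}=0$ in
$(T_{1},T_{2})\times\omega$, where $T_{1}\geq\epsilon D$ and
$T_{2}-T_{1}>2\epsilon L$, then $\av{f}\equiv0$ and $f(t)=0$ for all
$t\geq\epsilon D$.
\end{description}
\end{thm}

The conclusion cannot be improved to $f_{0}=0$. Indeed, take $\Omega$ convex and
$f_{0}=(v_{1}\partial_{x_{2}}-v_{2}\partial_{x_{1}})\phi$ with
$\phi\in C_{0}^{\infty}(\Omega)$. Then
$e^{-at/\epsilon^{2}}f_{0}(x-tv/\epsilon,v)$ has zero average, because
$\av{ve^{iv\cdot\xi}}$ is parallel to $\xi$, and so it solves (\ref{1.1}).

Theorem \ref{theorem1.1} yields an observation estimate in which the range of
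$\epsilon$ does not depend on the data.

\begin{cor}
\label{corollary1.2} Let $\Omega$ be convex with $C^{2}$ boundary, and let
$T,\delta>0$. There is $C>0$ such that, for all $0<\epsilon\leq T/(4D)$, every
solution of (\ref{1.1}) satisfies
\begin{equation*}
\Vert\av{f_{0}}\Vert_{H^{-1}(\Omega)}+\Vert f(T)\Vert_{L^{2}(\Omega\times\Sp)}
\leq C\Vert\av{f}\Vert_{L^{2}((T/2,T)\times\omega)}
+\delta\Vert f_{0}\Vert_{L^{2}(\Omega\times\Sp)}\text{ .}
\end{equation*}
\end{cor}

Choosing $\delta$ small in terms of $\mathbb{M}_{p}$ and $\mathbb{F}$, one
bounds $\Vert\av{f_{0}}\Vert_{L^{2}}$ by the observation alone, in the whole
range of $\epsilon$.

\bigskip

Our second result shows that $\delta=0$ is not allowed in general. By duality,
(\ref{1.2}) is a null controllability property. We include a boundary control
acting on a set $\Gamma\subset\partial\Omega$:
\begin{equation}
\left\{
\begin{array}{ll}
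\partial_{t}f+\dfrac{1}{\epsilon}v\cdot\nabla f
+\dfrac{a}{\epsilon^{2}}\left(f-\av{f}\right)=1_{\omega}g_{1}
& \text{in }(0,T)\times\Omega\times\Sp\text{ ,}\\[2mm]
f=1_{\Gamma}g_{2} & \text{on }(0,T)\times(\partial\Omega\times\Sp)_{-}\text{ ,}\\[1mm]
f(0,\cdot,\cdot)=f_{0}\text{ .} &
\end{array}
\right. \tag{1.3}\label{1.3}
\end{equation}
The controls $g_{1},g_{2}$ are square integrable functions of $(t,x,v)$, and here
$\omega$ or $\Gamma$ may be empty. The solution belongs to
$C([0,T];L^{2}(\Omega\times\Sp))$ and satisfies Duhamel's formula along
characteristics (see \cite{DL}).

A unit vector $\nu$ is called an \emph{inner normal} at $x\in\partial\Omega$ if
some ball $B(x-r\nu,r)$ is disjoint from $\Omega$. A \emph{billiard path} is a
polygonal path $\gamma:[0,T]\to\overline{\Omega}$ of speed $1/\epsilon$ with the
following properties. It lies in $\Omega$ except at finitely many times of
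$(0,T)$. Its velocity changes only at those times, and then it jumps by a
positive multiple of an inner normal. We write $\WF$ for the analytic wave front
set.

\begin{thm}
\label{theorem1.3} Let $\epsilon,T>0$, and suppose that a billiard path
$\gamma:[0,T]\to\overline{\Omega}$ avoids
$\overline{\omega}\cup\overline{\Gamma}$. If $f_{0}=\phi(x)\in L^{2}(\Omega)$ and
the solution of (\ref{1.3}) satisfies $f(T)=0$ for some controls, then
\begin{equation*}
\left(\gamma(0),\gamma^{\prime}(0)\right)\notin\WF(\phi)\text{ .}
\end{equation*}
Consequently, there is a nonnegative $\phi\in C_{0}^{\infty}(\Omega)$ which no
control drives to zero at time $T$.
\end{thm}

Thus the geometric condition of Bardos, Lebeau and Rauch, on transversally
reflected rays, is necessary even though the wall reflects no particle.

\begin{cor}
\label{corollary1.4} Let $\Omega$ be convex, with a $C^{3}$ boundary whose
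principal curvatures are positive, and let $\overline{\omega}\subset\Omega$. For
every $\epsilon>0$ and every $T>0$, system (\ref{1.3}) with $\Gamma=\emptyset$ is
not null controllable, and (\ref{1.2}) is false.
\end{cor}

These two negative results extend to any bounded opacity $a(x)$ which is a
positive constant near $\gamma$, respectively near $\partial\Omega$, since the
variable part of the collision term can be counted as a control. Theorem
\ref{theorem1.1} is proved only for constant opacity, and the constant in
Corollary \ref{corollary1.2} is not explicit. We do not know whether the time
window of length $O(\epsilon)$ in Theorem \ref{theorem1.1} $ii)$ can be replaced
by an observation of $f$ at one instant, nor whether the billiard condition is
sufficient for null controllability.

\bigskip

The mechanism is the following. The source of scattered particles is the density
cut off by $1_{\Omega}$. By the watermelon theorem, a singularity of this source
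which reaches the wall is also present in the reflected direction. The main
step, Theorem \ref{theorem4.1}, shows that such a singularity of the source is
always radiated. It is a microlocal form of the antilocality of Segal and
Goodman \cite{SG}, and its proof uses moments of the inverse distance, an idea
which goes back to Riesz \cite{Ri}. The watermelon theorem was used for the
linearized Calder\'{o}n problem in \cite{DKSU}, and analytic microlocal methods
were applied to the light ray transform in \cite{St}.

Section 2 derives the two theorems from two propositions on the singularities of
the density. Section 3 reduces these propositions to Theorem \ref{theorem4.1},
which is proved in Section 4. The corollaries are proved in the appendix.

\section{Proof of the main theorems}

The change of variables $(t,x)\mapsto(at/\epsilon^{2},ax/\epsilon)$ reduces
everything to $\epsilon=a=1$. We assume this in Sections 2, 3 and 4. Points of
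$\R^{1+d}$ are denoted by $X=(t,x)$ and covectors by $\zeta=(\tau,\xi)$. A
distribution $w$ is \emph{regular at} $(X,\zeta)$, where $\zeta\neq0$, if
$(X,\zeta)\notin\WF(w)$. This is a local property, and it is open in
$(X,\zeta)$.

We use two classical results (see \cite[Theorems 8.5.6 and 9.6.6]{H} or
\cite[Section 8]{Sj}). Let $\psi$ be real-valued and real analytic near $X$, with
$d\psi(X)\neq0$, and assume that $\psi\geq\psi(X)$ on $\supp w$ near $X$.

\begin{description}
\item[(H)] (Microlocal Holmgren theorem.) If $X\in\supp w$, then both
$(X,d\psi(X))$ and $(X,-d\psi(X))$ belong to $\WF(w)$.

\item[(W)] (Watermelon theorem.) If the nonzero covectors $\zeta,\zeta^{\prime}$
differ by a multiple of $d\psi(X)$, then $w$ is regular at $(X,\zeta)$ if and
only if it is regular at $(X,\zeta^{\prime})$.
\end{description}

Let $f$ solve (\ref{1.3}), continued after time $T$ with zero controls. This
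includes (\ref{1.1}). We study the locally finite measure
\begin{equation*}
U=1_{(0,+\infty)\times\Omega}\av{f}+\delta_{t=0}\otimes1_{\Omega}\av{f_{0}}
\qquad\text{on }\R^{1+d}\text{ .}
\end{equation*}
It is supported in $[0,+\infty)\times\overline{\Omega}$. Hence (W) applies to $U$
at $t=0$ with $d\psi=(1,0)$. It also applies at a boundary point $x_{*}$ with
inner normal $\nu$, with $\psi=|x-x_{*}+r\nu|$ and $d\psi=(0,\nu)$.

The first proposition concerns covectors off the light cone $|\tau|=|\xi|$, and
the second concerns those on it.

\begin{prop}
\label{proposition2.1} Let $X=(t,x)$ with $x\in\Omega$, and suppose that no
control acts near $x$.
\begin{description}
\item[$i)$] If $t>0$ and $|\tau|>|\xi|$, then $U$ is regular at $(X,\zeta)$.

\item[$ii)$] If $f$ solves (\ref{1.1}), $\Omega$ is convex, $t>D$ and
$|\tau|\neq|\xi|$, then $U$ is regular at $(X,\zeta)$.

\item[$iii)$] If $t=0$, $f_{0}=\phi(x)$, $|\tau|>|\xi|>0$ and $U$ is regular at
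$(X,\zeta)$, then $\phi$ is regular at $(x,\xi)$.
\end{description}
\end{prop}

\begin{prop}
\label{proposition2.2} Let $v_{0}\in\Sp$, $\zeta=(-1,v_{0})$,
$X_{1}=(t_{1},x_{1})$ and $X_{0}=X_{1}+s_{0}(1,v_{0})$ with $s_{0}>0$. Suppose
that the segment $(X_{1},X_{0}]$ lies in $(0,+\infty)\times\Omega$, that no
control acts near $[X_{1},X_{0}]$, and that one of the following holds:
\begin{description}
\item[$a)$] $t_{1}>0$, $x_{1}\in\partial\Omega$, and either $\Omega$ is convex or
$v_{0}$ is transversal to $\partial\Omega$ at $x_{1}$;

\item[$b)$] $t_{1}=0$, $x_{1}\in\Omega$, and $f_{0}$ does not depend on $v$.
\end{description}
If $U$ is regular at $(X_{0},\zeta)$, then $U$ is regular at $(X_{1},\zeta)$.
\end{prop}

\subsection{Proof of Theorem \ref{theorem1.1} $i)$}

Suppose that $\av{f}$ is not zero in $(0,T_{2})\times\Omega$. Choose a point
$X_{*}=(t_{*},x_{*})$ of $\supp U\cap\{t\leq T_{1}\}$ with $t_{*}$ maximal. Then
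$t_{*}>0$, and $U=0$ for $t_{*}<t<T_{2}$. By (H) with $\psi=-t$, $U$ is not
regular at $(X_{*},(-1,0))$. Proposition \ref{proposition2.1} $i)$ forces
$x_{*}\in\partial\Omega$.

There is an inner normal $\nu$ at $x_{*}$ such that $x_{*}+s\nu\in\Omega$ for
small $s>0$. This is clear for a $C^{2}$ boundary. If $\Omega$ is convex, it
suffices to see that the open convex cone $\mathcal{C}$ generated by
$\Omega-x_{*}$ meets its dual cone $\mathcal{C}^{*}$. Otherwise some $y\neq0$
would have nonnegative scalar products with $\mathcal{C}$ and nonpositive ones
with $\mathcal{C}^{*}$. This gives $y\in\mathcal{C}^{*}$ and then $|y|^{2}\leq0$,
which is absurd.

By (W), $U$ is not regular at $(X_{*},(-1,\nu))$. But $U$ vanishes near
$X_{*}+s(1,\nu)$ for small $s>0$. This contradicts Proposition
\ref{proposition2.2}. Thus $\av{f}=0$ in $(0,T_{2})\times\Omega$, and
$\av{f_{0}}=0$ by continuity in time.

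\subsection{Proof of Theorem \ref{theorem1.1} $ii)$}

We use the sweeping argument of Holmgren and John. Let
$\overline{B}(y,2r)\subset\Omega$, $D\leq s_{1}<s_{2}$ and $0<\sigma\leq r$. We
claim that
\begin{equation}
\begin{array}{l}
U=0\text{ in }(s_{1},s_{2})\times B(y,r)\\[1mm]
\qquad\Longrightarrow\quad
U=0\text{ in }(s_{1}+\sigma,s_{2}-\sigma)\times B(y,r+\sigma)\text{ .}
\end{array}
\tag{2.1}\label{2.1}
\end{equation}
Suppose that a point $(t^{\prime},x^{\prime})$ of $\supp U$ lies in the second
set. Choose $\mu\in(0,1)$ and $\vartheta>0$ with
$|x^{\prime}-y|+\mu\vartheta<r+\mu\sigma$, and minimize
\begin{equation*}
\psi(t,x)=|x-y|+\mu\sqrt{(t-t^{\prime})^{2}+\vartheta^{2}}
\end{equation*}
over the compact set $\supp U\cap\{|t-t^{\prime}|\leq\sigma\}$. On this set
$|x-y|\geq r$, and the minimum is less than $r+\mu\sigma$. So a minimizer
satisfies $|t-t^{\prime}|<\sigma$ and $r\leq|x-y|<2r$. It is therefore a local
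minimizer of $\psi$ on $\supp U$, located in $(D,+\infty)\times\Omega$. At this
point $d\psi=(\tau,\xi)$ with $|\tau|<1=|\xi|$. Now (H)contradicts Proposition \ref{proposition2.1} $ii)$, and (\ref{2.1}) is proved.

Given $x_{0}\in\omega$ and $x\in\Omega$, apply (\ref{2.1}) repeatedly with a
small fixed $r$, moving the center by $\sigma$ along $[x_{0},x]$ at each step. We
find that $U$ vanishes near
$(T_{1}+|x-x_{0}|,T_{2}-|x-x_{0}|)\times\{x\}$. Hence $\av{f}=0$ in
$(T_{1}+L,T_{2}-L)\times\Omega$, and then in $(0,T_{2}-L)\times\Omega$ by part
$i)$. For $t<T_{2}-L$, Duhamel's formula becomes $f=e^{-t}f_{0}(x-tv,v)$, with
$f_{0}$ extended by zero. Since $D<T_{2}-L$, we get $f(D)=0$, and $f$ vanishes at
all later times.

\subsection{Proof of Theorem \ref{theorem1.3}}

Let $t_{1}<\dots<t_{k}$ be the reflection times and $t_{0}=0$. Put
$Y_{j}=(t_{j},\gamma(t_{j}))$. Let $v_{j}$ be the velocity just after $t_{j}$,
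and $\zeta_{j}=(-1,v_{j})$. We show by descending induction that $U$ is regular
at $(Y_{j},\zeta_{j})$. If $\partial\Omega$ is $C^{2}$, all reflections are
transversal, because $v_{j}-v_{j-1}$ is a nonzero normal vector.

Prolong the last segment slightly beyond time $T$. Since $U=0$ for $t>T$,
Proposition \ref{proposition2.2} gives the case $j=k$. Assume the claim for some
$j\geq1$. The difference $\zeta_{j}-\zeta_{j-1}$ is a multiple of $(0,\nu)$ for
an inner normal $\nu$. By (W), $U$ is regular at $(Y_{j},\zeta_{j-1})$. By
openness, it is regular at $(X,\zeta_{j-1})$ for some $X$ in the open segment
$(Y_{j-1},Y_{j})$. Proposition \ref{proposition2.2} now gives the case $j-1$.

So $U$ is regular at $(Y_{0},(-1,v_{0}))$. By (W) with $\psi=t$, it is regular at
$(Y_{0},(2,v_{0}))$. Proposition \ref{proposition2.1} $iii)$ shows that $\phi$ is
regular at $(\gamma(0),v_{0})$.

For the last assertion, take a smooth $\phi\geq0$ whose support is a small closed
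ball with $\gamma(0)$ on its boundary and $v_{0}$ normal to it there. By (H),
$(\gamma(0),v_{0})\in\WF(\phi)$.

\section{Singularities of the density}

For a finite measure $w$ on $\R^{1+d}$, define the collision integral
\begin{equation*}
Kw=\int_{0}^{\infty}e^{-s}\av{w(\cdot-s(1,v))}\,ds\text{ .}
\end{equation*}
It is the convolution of $w$ with a probability measure carried by the forward
light cone. Propositions \ref{proposition2.1} and \ref{proposition2.2} will
follow from Theorem \ref{theorem4.1} below, which concerns $K$ alone.

We use the Bros--Iagolnitzer characterization of $\WF$ (see
\cite[Section 6]{Sj}). A finite measure $w$ is regular at $(X_{0},\zeta_{0})$ if
and only if, for some $c>0$,
\begin{equation}
\int e^{i\lambda(X-Y)\cdot\zeta-\lambda|X-Y|^{2}/2}\,w(dY)=O(e^{-c\lambda})
\qquad(\lambda\to+\infty)
\tag{3.1}\label{3.1}
\end{equation}
uniformly for $(X,\zeta)$ near $(X_{0},\zeta_{0})$. From now on, $c$ and $C$ are
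positive constants, independent of $\lambda$, which may change from line to line.

\begin{lem}
\label{lemma3.1} Let $B$ be a ball centered at $X_{0}$ and let $\zeta_{0}\neq0$.
Let $h\in L^{1}(B\times\Sp)$ satisfy $(\partial_{t}+v\cdot\nabla+1)h=0$. Assume
that $h(\cdot,v)=0$ for $v$ in a neighborhood of the (possibly empty) set
$\{v\in\Sp;\ \zeta_{0}\cdot(1,v)=0\}$. Then $\av{h}$ is regular at
$(X_{0},\zeta_{0})$.
\end{lem}

Proof .- For the remaining velocities, the unit vector $n=(1,v)/\sqrt{2}$
satisfies $|\zeta\cdot n|\geq c$ for all $\zeta$ near $\zeta_{0}$. Write
$Y=X+sn+Y^{\prime}$ with $Y^{\prime}\perp n$. Choose $r>0$ such that the cylinder
$|s|,|Y^{\prime}|\leq r$ lies in $B$ for all $X$ near $X_{0}$. In this cylinder,
$h(Y,v)=e^{-s/\sqrt{2}}h_{0}(Y^{\prime})$ with
$\Vert h_{0}\Vert_{L^{1}}\leq C\Vert h(\cdot,v)\Vert_{L^{1}(B)}$. Comparison with
the Gaussian integral over $\R$ gives
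\begin{equation*}
\int_{-r}^{r}e^{-i\lambda s\zeta\cdot n-\lambda s^{2}/2-s/\sqrt{2}}\,ds
=O(e^{-c\lambda})\text{ .}
\end{equation*}
Outside the cylinder, the kernel in (\ref{3.1}) is exponentially small. So the
integral (\ref{3.1}) for $1_{B}h(\cdot,v)$ is bounded by
$Ce^{-c\lambda}\Vert h(\cdot,v)\Vert_{L^{1}(B)}$. It remains to average in $v$.

\bigskip

For a bounded open set $Z\subset\R^{1+d}$, put
\begin{equation*}
U_{Z}=1_{Z}U\text{ ,}\qquad
f_{Z}(\cdot,v)=\int_{0}^{\infty}e^{-s}U_{Z}(\cdot-s(1,v))\,ds\text{ ,}\qquad
h=f-f_{Z}\text{ ,}
\end{equation*}
where $f$ is extended by zero to $t<0$. The function $f_{Z}$ is integrable. It
satisfies $(\partial_{t}+v\cdot\nabla+1)f_{Z}=U_{Z}$ and $\av{f_{Z}}=KU_{Z}$.
Consider a point $(t,x)\in Z$ with $x\in\Omega$, near which no control acts, and
suppose that $t>0$ or that $f_{0}$ does not depend on $v$. Near this point $f$
solves the same equation as $f_{Z}$, so that
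\begin{equation}
(\partial_{t}+v\cdot\nabla+1)h=0\text{ ,}\qquad
U_{Z}-KU_{Z}=\av{h}+\delta_{t=0}\otimes\av{f_{0}}\text{ .}
\tag{3.2}\label{3.2}
\end{equation}

\subsection{Proof of Proposition \ref{proposition2.1}}

Take for $Z$ a ball containing $[0,t+1]\times\overline{\Omega}$. If
$|\tau|>|\xi|$, then $\zeta\cdot(1,v)$ never vanishes, so $\av{h}$ is regular at
$(X,\zeta)$ by Lemma \ref{lemma3.1}. In case $ii)$ we have $h=0$ near $X$ by
Duhamel's formula, because every backward characteristic leaves $\Omega$ before
reaching time $0$ and does not return.

In all three cases, (\ref{3.2}) and Theorem \ref{theorem4.1} $i)$ show that $U$
is regular at $(X,\zeta)$ if and only if $\delta_{t=0}\otimes\av{f_{0}}$ is. This
proves $i)$ and $ii)$. It also proves $iii)$, because at $t=0$ the integral
(\ref{3.1}) for $\delta_{t=0}\otimes\phi$ is the corresponding integral for
$\phi$.

\subsection{Proof of Proposition \ref{proposition2.2}}

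Let $Z$ be the open $r$-neighborhood of $[X_{1},X_{0}]$, with $r$ so small that
no control acts in $Z$. Consider the backward characteristics
$s\mapsto X-s(1,v)$, with $(X,v)$ sufficiently close to $(X_{0},v_{0})$.

In case $b)$, we may assume $Z\subset\R\times\Omega$. The characteristics stay in
$Z$ until they reach time $0$.

In case $a)$, take $r<t_{1}$. The characteristics stay in $Z$ until they leave
$\R\times\Omega$ near $X_{1}$, and they do not meet $Z\cap(\R\times\Omega)$
again. This is immediate if $\Omega$ is convex. For a $C^{2}$ boundary it holds
for small $r$, since by transversality a defining function of $\Omega$ is
strictly monotone along these lines in a fixed neighborhood of $x_{1}$.

In both cases, Duhamel's formula gives $h=0$ near $(X_{0},v_{0})$. The only unit
vector with $\zeta\cdot(1,v)=-1+v_{0}\cdot v=0$ is $v_{0}$. Hence $\av{h}$ is
regular at $(X_{0},\zeta)$ by Lemma \ref{lemma3.1}. By (\ref{3.2}), both $U_{Z}$
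and $KU_{Z}$ are regular at $(X_{0},\zeta)$. Theorem \ref{theorem4.1} $ii)$ shows
that $U_{Z}$ is regular at $(X_{1},\zeta)$. Since $U_{Z}=U$ near $X_{1}$, the
proposition follows.

\section{Antilocality of the collision integral}

Off the light cone, $I-K$ is elliptic. On the light cone, a source and the field
it produces cannot both be regular at a point unless the source is regular along
the whole past ray.

\begin{thm}
\label{theorem4.1} Let $w$ be a compactly supported finite measure on
$\R^{1+d}$, $d\geq2$.
\begin{description}
\item[$i)$] If $|\tau|\neq|\xi|$, then $w$ is regular at $(X,\zeta)$ if and only
if $w-Kw$ is.

\item[$ii)$] Let $\zeta=(-1,v_{0})$ with $v_{0}\in\Sp$. If $w$ and $Kw$ are both
regular at $(X_{0},\zeta)$, then $w$ is regular at $(X_{0}-s(1,v_{0}),\zeta)$ for
every $s\geq0$.
\end{description}
\end{thm}

Part $ii)$ would be false for the retarded inverse of the wave operator, as
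$w=(\partial_{t}^{2}-\Delta)\delta_{0}$ shows. It holds for $K$ because the
symbol of $K$ has a branch point instead of a pole.

Subsection 4.1 states three lemmas, and subsection 4.2 deduces the theorem from
them. The lemmas are proved afterwards.

\subsection{Preliminary results}

Write $\widehat{w}(\theta)=\int e^{-iY\cdot\theta}w(dY)$. We work on the Fourier
side, with families $F=(F_{\lambda})_{\lambda\geq1}$ of measurable functions on
$\R^{N}$, $N=1+d$, such that $|F_{\lambda}(\theta)|\leq C(\lambda+|\theta|)^{C}$.
Set
\begin{equation*}
\mathcal{T}F(\theta,X)=\int e^{i\lambda X\cdot\vartheta
-\lambda|\vartheta-\theta|^{2}/2}F_{\lambda}(\vartheta)\,d\vartheta\text{ .}
\end{equation*}
We call $F$ \emph{negligible at} $(\theta_{0},X_{0})$ if
$\mathcal{T}F=O(e^{-c\lambda})$ uniformly near that point. For
$F_{\lambda}=\widehat{w}(\lambda\,\cdot)$, the quantity $\mathcal{T}F(\zeta,X)$
is $(2\pi/\lambda)^{N/2}$ times the integral (\ref{3.1}). Therefore
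\begin{equation}
w\text{ is regular at }(X,\zeta)\iff
\widehat{w}(\lambda\,\cdot)\text{ is negligible at }(\zeta,X)\text{ .}
\tag{4.1}\label{4.1}
\end{equation}
A \emph{symbol near} $\theta_{0}$ is a family $b_{\lambda}$ of functions which,
for large $\lambda$, are holomorphic and $O(\lambda^{C})$ in a fixed complex
neighborhood of $\theta_{0}$.

The first lemma is the usual invariance of the microsupport (see
\cite[Section 6]{Sj}). We include a proof of the version we need.

\begin{lem}
\label{lemma4.2} Let $\kappa$ be a real analytic diffeomorphism defined near
$\theta_{0}$, and let $b$ be a symbol near $\theta_{0}$. Suppose that
$G_{\lambda}=b_{\lambda}\cdot(F_{\lambda}\circ\kappa)$ in a fixed neighborhood of
$\theta_{0}$, for large $\lambda$. If $F$ is negligible at
$(\kappa(\theta_{0}),X_{1})$, then $G$ is negligible at
$(\theta_{0},\kappa^{\prime}(\theta_{0})^{T}X_{1})$.
\end{lem}

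We have $\widehat{Kw}=m\widehat{w}$, where
$m(\tau,\xi)=\av{(1+i\tau+iv\cdot\xi)^{-1}}$. Put $\alpha=(d-3)/2$ and, with
principal branches,
\begin{equation*}
\Lambda(\eta)=\left\{
\begin{array}{ll}
(1+i\eta)^{\alpha} & \text{if }d\text{ is even,}\\
(1+i\eta)^{\alpha}\log(1+i\eta) & \text{if }d\text{ is odd.}
\end{array}
\right.
\end{equation*}
The second lemma isolates the singular part of $m$.

\begin{lem}
\label{lemma4.4}
\begin{description}
\item[$i)$] Near a real point with $|\tau|\neq|\xi|$, the family
$m(\lambda\,\cdot)$ extends to a symbol which is $O(1/\lambda)$.

\item[$ii)$] Let $v_{0}\in\Sp$. For $(\eta,\xi)$ near $(0,v_{0})$ and large
$\lambda$,
\begin{equation*}
m\left(\lambda(\eta-|\xi|),\lambda\xi\right)
=A_{\lambda}(\eta,\xi)+B_{\lambda}(\eta,\xi)\Lambda(\lambda\eta)\text{ ,}
\end{equation*}
where $A$, $B$ and $1/B$ are symbols near $(0,v_{0})$.
\end{description}
\end{lem}

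The function $\Lambda$ is the Fourier transform of a distribution $k$ on $\R$,
supported in $[0,+\infty)$, such that
\begin{equation}
k(t)=k_{0}\,e^{-t}t^{-\beta}\quad\text{for }t>0\text{ ,}\qquad
\beta=\alpha+1\geq\tfrac{1}{2}\text{ ,}\quad k_{0}\neq0\text{ .}
\tag{4.2}\label{4.2}
\end{equation}
Indeed, $(1+i\eta)^{z}$ is the Fourier transform of
$e^{-t}t_{+}^{-z-1}/\Gamma(-z)$, where $\Gamma$ now denotes Euler's function. For
even $d$, take $z=\alpha$. For odd $d$, differentiate at $z=\alpha$, which is a
simple zero of $1/\Gamma(-z)$.

The third lemma is the antilocality of $k$, with exponentially small errors.

\begin{lem}
\label{lemma4.5} Consider a set of Schwartz functions $g$ on $\R$, depending on
$\lambda$ and on other parameters. Assume that, uniformly,
\begin{equation}
|g(t)|\leq Ce^{-\lambda(|t|-R)_{+}^{2}/2}\text{ ,}\qquad
\Vert g^{(j)}\Vert_{L^{\infty}}\leq C_{j}\lambda^{j}\quad(j\geq0)\text{ ,}
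\tag{4.3}\label{4.3}
\end{equation}
and that $g$ and $k\ast g$ are $O(e^{-c\lambda})$ on
$[t_{0}-4\delta,t_{0}+4\delta]$, where $R,\delta>0$ are fixed. Then there is
$\eta_{0}>0$ such that
\begin{equation}
\int e^{i\lambda(t-s)\eta_{1}-\lambda(t-s)^{2}/2}g(s)\,ds=O(e^{-c\lambda})
\tag{4.4}\label{4.4}
\end{equation}
uniformly for $t\leq t_{0}-4\delta$, $|\eta_{1}|\leq\eta_{0}$ and all values of
the parameters.
\end{lem}

\subsection{Proof of Theorem \ref{theorem4.1}}

By Lemma \ref{lemma4.4} $i)$, both $1-m(\lambda\,\cdot)$ and its inverse are
symbols near any point off the light cone. So part $i)$ follows from (\ref{4.1})
and Lemma \ref{lemma4.2}, with $\kappa$ the identity.

For part $ii)$, we straighten the light cone. Let
\begin{equation*}
\kappa(\eta,\xi)=(\eta-|\xi|,\xi)\text{ ,}\qquad\theta_{0}=(0,v_{0})\text{ ,}
\qquad F_{\lambda}(\eta,\xi)=\widehat{w}(\lambda\kappa(\eta,\xi))\text{ .}
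\end{equation*}
Then $\kappa(\theta_{0})=\zeta$ and
$\kappa^{\prime}(\theta_{0})^{T}(t,x)=(t,x-tv_{0})$. By Lemma \ref{lemma4.2},
applied to $\kappa$ and to $\kappa^{-1}$,
\begin{equation}
w\text{ is regular at }((t,x),\zeta)\iff
F\text{ is negligible at }(\theta_{0},(t,x-tv_{0}))\text{ .}
\tag{4.5}\label{4.5}
\end{equation}
The same equivalence holds for $Kw$ and $\widehat{Kw}(\lambda\kappa(\cdot))$.
Write $X_{0}=(t_{0},x_{0})$ and $y_{0}=x_{0}-t_{0}v_{0}$. We must show that $F$
is negligible at $(\theta_{0},(t,y_{0}))$ for every $t\leq t_{0}$.

Put $G_{\lambda}(\eta,\xi)=\Lambda(\lambda\eta)F_{\lambda}(\eta,\xi)$. By Lemma
\ref{lemma4.4} $ii)$,
\begin{equation*}
G_{\lambda}=B_{\lambda}^{-1}\widehat{Kw}(\lambda\kappa(\cdot))
-B_{\lambda}^{-1}A_{\lambda}F_{\lambda}\qquad\text{near }\theta_{0}\text{ .}
\end{equation*}
The hypotheses and Lemma \ref{lemma4.2} therefore imply that $F$ and $G$ are both
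negligible at $(\theta_{0},(t_{0},y_{0}))$. Fix $\delta>0$ such that
$\mathcal{T}F$ and $\mathcal{T}G$ are $O(e^{-c\lambda})$ for
$|t-t_{0}|\leq5\delta$ and $(\theta,y)$ near $(\theta_{0},y_{0})$. Only the times
$t<t_{0}-4\delta$ remain to be treated.

For parameters $(\xi_{1},y)$ near $(v_{0},y_{0})$, define
\begin{equation*}
g(t)=\mathcal{T}F((0,\xi_{1}),(t,y))
=\iint e^{i\lambda(t\eta+y\cdot\xi)-\lambda\eta^{2}/2-\lambda|\xi-\xi_{1}|^{2}/2}
F_{\lambda}(\eta,\xi)\,d\eta\,d\xi\text{ .}
\end{equation*}
Since $\widehat{k}=\Lambda$, we have
$k\ast g(t)=\mathcal{T}G((0,\xi_{1}),(t,y))$. Insert the definition of
$\widehat{w}$ and integrate in $\eta$. This gives
\begin{equation*}
g(t)=\int e^{-\lambda(t-t^{\prime})^{2}/2}\,q(t^{\prime},x^{\prime})\,
w(dt^{\prime}dx^{\prime})\text{ ,}
\end{equation*}
where $q$ does not depend on $t$ and $|q|\leq(2\pi/\lambda)^{N/2}$. As $w$ has
compact support, (\ref{4.3}) holds. So Lemma \ref{lemma4.5} applies.

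A Gaussian integration in $s$ shows that the integral (\ref{4.4}) equals
\begin{equation*}
\sqrt{\frac{2\pi}{\lambda}}\;e^{-\lambda\eta_{1}^{2}/4}
\iint e^{i\lambda(t\eta+y\cdot\xi)-\lambda(\eta-\eta_{1}/2)^{2}
-\lambda|\xi-\xi_{1}|^{2}/2}F_{\lambda}(\eta,\xi)\,d\eta\,d\xi\text{ .}
\end{equation*}
After decreasing $\eta_{0}$, the double integral is thus $O(e^{-c\lambda})$,
uniformly for $t\leq t_{0}-4\delta$, $|\eta_{1}|\leq\eta_{0}$ and $(\xi_{1},y)$
near $(v_{0},y_{0})$. This means that the family
$F_{\lambda}(\eta/\sqrt{2},\xi)$ is negligible at
$(\theta_{0},(t/\sqrt{2},y_{0}))$ for each $t<t_{0}-4\delta$. By Lemma
\ref{lemma4.2} for a linear map, $F$ is negligible at $(\theta_{0},(t,y_{0}))$.
In view of (\ref{4.5}), the theorem is proved.

\subsection{Proof of Lemma \ref{lemma4.2}}

Let $\theta_{1}=\kappa(\theta_{0})$, $\iota=\kappa^{-1}$ and
$X_{0}=\kappa^{\prime}(\theta_{0})^{T}X_{1}$. Values of $F_{\lambda}$ away from
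$\theta_{1}$ affect neither the hypothesis nor the conclusion, so we may suppose
that $F_{\lambda}$ is supported in a fixed ball. Let $\chi\in C_{0}^{\infty}$ have
small support and equal $1$ near $\theta_{1}$. For $(\theta^{\prime},X^{\prime})$
close to $(\theta_{0},X_{0})$, a change of variables gives
\begin{equation*}
\mathcal{T}G(\theta^{\prime},X^{\prime})
=\int F_{\lambda}\varphi_{\lambda}+O(e^{-c\lambda})\text{ ,}\qquad
\varphi_{\lambda}=\chi\,(b_{\lambda}\circ\iota)\,|\det\iota^{\prime}|\,
e^{i\lambda X^{\prime}\cdot\iota-\lambda|\iota-\theta^{\prime}|^{2}/2}\text{ .}
\end{equation*}
Plancherel's formula shows that
$\Vert\mathcal{T}F\Vert_{L^{2}}=O(\lambda^{C})$ and that
\begin{equation*}
\int F_{\lambda}\varphi_{\lambda}=c_{N}\lambda^{3N/2}\iint
\mathcal{T}F(\theta,X)\,\mathcal{T}\varphi(\theta,-X)\,d\theta\,dX\text{ .}
\end{equation*}
Choose $r>0$ such that $\mathcal{T}F=O(e^{-c\lambda})$ on the set $V$ where
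$|\theta-\theta_{1}|<r$ and $|X-X_{1}|<r$. By integration by parts,
$(1+|\theta|+|X|)^{j}\mathcal{T}\varphi$ is bounded by a power of $\lambda$ for
every $j$. It is therefore enough to prove that
$\mathcal{T}\varphi(\theta,-X)=O(e^{-c\lambda})$ uniformly outside $V$. Indeed,
the geometric mean of these two bounds makes its $L^{2}$ norm outside $V$
exponentially small, and the Cauchy--Schwarz inequality concludes.

If $|\theta-\theta_{1}|\geq r$, the two Gaussians in
$\mathcal{T}\varphi(\theta,-X)$ have separated centers and the bound is clear.
If $|X-X_{1}|\geq r$, let $n=(X_{1}-X)/|X_{1}-X|$. The real phase
$X^{\prime}\cdot\iota(\vartheta)-X\cdot\vartheta$ has derivative at least $r/2$
in the direction $n$ when $(\vartheta,X^{\prime})$ is near $(\theta_{1},X_{0})$.
Deform the contour to $\vartheta+i\sigma\chi_{1}(\vartheta)n$. Here
$0\leq\chi_{1}\leq1$ is smooth, equals $1$ near $\theta_{1}$, and has small
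support inside $\{\chi=1\}$. The exponential factors are then multiplied in
modulus by at most
$\exp\lambda(-r\sigma\chi_{1}/2+C\sigma^{2}\chi_{1}^{2})$. For a small fixed
$\sigma$, this is at most $1$ everywhere and is $O(e^{-c\lambda})$ where
$\chi_{1}=1$. Elsewhere $e^{-\lambda|\iota-\theta^{\prime}|^{2}/2}$ is itself
exponentially small, provided $\theta^{\prime}$ is close enough to $\theta_{0}$.

\subsection{Proof of Lemma \ref{lemma4.4}}

If $|\tau|>|\xi|$, then $\tau+v\cdot\xi$ stays away from $0$ in a complex
neighborhood, and $i)$ is immediate. For $\xi\neq0$, we have
\begin{equation}
m(\lambda\tau,\lambda\xi)=\frac{1}{i\lambda|\xi|}\,
\Phi\left(\frac{\tau-i/\lambda}{|\xi|}\right)\text{ ,}\qquad
\Phi(z)=c_{d}\int_{-1}^{1}\frac{(1-\mu^{2})^{\alpha}}{z+\mu}\,d\mu\text{ ,}
\tag{4.6}\label{4.6}
\end{equation}
with $c_{d}>0$. By deforming the path of integration, one continues $\Phi$
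holomorphically from the lower half-plane across $(-1,1)$. This proves $i)$ for
$|\tau|<|\xi|$.

Near $z=-1$, write $\alpha=n+\alpha_{0}$, with an integer $n\geq0$ and
$\alpha_{0}\in\{0,-\frac{1}{2}\}$. The function $p(r)=r^{n}(2-r)^{\alpha}$ is
holomorphic for $|r|<2$. Modulo functions of $y$ which are holomorphic near $0$,
\begin{equation*}
\Phi(-1+y)=c_{d}\int_{0}^{2}\frac{r^{\alpha_{0}}p(r)}{y-r}\,dr
\equiv c_{d}\,p(y)\int_{0}^{1}\frac{r^{\alpha_{0}}}{y-r}\,dr\text{ ,}
\end{equation*}
\begin{equation*}
\int_{0}^{1}\frac{dr}{y-r}\equiv\log(-y)\text{ ,}\qquad
\int_{0}^{1}\frac{r^{-1/2}}{y-r}\,dr\equiv
\int_{0}^{\infty}\frac{r^{-1/2}}{y-r}\,dr=-\pi(-y)^{-1/2}\text{ .}
\end{equation*}
For $\operatorname{Im}y<0$ one has $\log(-y)=\log(iy)+i\pi/2$. So, for small $y$
in this half-plane,
\begin{equation*}
\Phi(-1+y)=\left\{
\begin{array}{ll}
\Phi_{0}(y)+\Phi_{1}(y)(iy)^{\alpha} & \text{if }d\text{ is even,}\\
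\Phi_{0}(y)+\Phi_{1}(y)(iy)^{\alpha}\log(iy) & \text{if }d\text{ is odd,}
\end{array}
\right.
\end{equation*}
with $\Phi_{0},\Phi_{1}$ holomorphic near $0$ and $\Phi_{1}(0)\neq0$. When
$\tau=\eta-|\xi|$ in (\ref{4.6}), we have $y=(\eta-i/\lambda)/|\xi|$ and
$iy=(1+i\lambda\eta)/(\lambda|\xi|)$. This gives $ii)$ with
$B_{\lambda}=-i(\lambda|\xi|)^{-1-\alpha}\Phi_{1}(y)$. For odd $d$, the term
containing $\log(\lambda|\xi|)$ is a symbol, because $\alpha$ is a nonnegative
integer, and it is included in $A_{\lambda}$.

\subsection{Proof of Lemma \ref{lemma4.5}}

First, we separate the past. Interpolating with the second bound in (\ref{4.3}),
we see that each fixed derivative of $g$ is $O(e^{-c\lambda})$ on
$[t_{0}-4\delta,t_{0}+4\delta]$. Let $g_{-}=\chi g$, where $\chi$ is smooth,
equal to $1$ for $t\leq t_{0}-3\delta$ and to $0$ for $t\geq t_{0}-2\delta$. The
distribution $k$ has finite order and is supported in $[0,+\infty)$. Hence
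$k\ast(g-g_{-})$ is $O(e^{-c\lambda})$ on $[t_{0}-\delta,t_{0}+\delta]$, and so
is $k\ast g_{-}$. By (\ref{4.2}), the same is true of
\begin{equation*}
H(z)=\int(z-s)^{-\beta}e^{s}g_{-}(s)\,ds\text{ .}
\end{equation*}

Secondly, we estimate moments. The function $H$ is holomorphic and bounded,
uniformly in $\lambda$, in the disc $|z-t_{0}|<3\delta/2$. By the two-constants
theorem, it is $O(e^{-c\lambda})$ for $|z-t_{0}|\leq\delta$. Apply Cauchy's
inequalities at $t_{0}$, and note that
$\beta(\beta+1)\cdots(\beta+j-1)/j!\geq2^{-j}$. Let $J=[-R_{1},t_{0}-2\delta]$,
with $R_{1}>R$ so large that $J$ has positive length. By (\ref{4.3}), the $L^{1}$
norm of $g_{-}$ outside $J$ is $O(e^{-c\lambda})$. We obtain
\begin{equation}
\left|\int_{J}(t_{0}-s)^{-\beta-j}e^{s}g_{-}(s)\,ds\right|
\leq C^{j+1}e^{-c_{1}\lambda}\qquad\text{for all }j\geq0\text{ .}
\tag{4.7}\label{4.7}
\end{equation}

Thirdly, we pass from moments to the Fourier transform. As $s$ runs through $J$,
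the variable $\rho=1/(t_{0}-s)$ runs through a compact interval
$J^{\prime}\subset(0,+\infty)$. For real $\eta$, write
\begin{equation*}
e^{-i\lambda\eta s}=\rho^{\beta}e^{s}\,\Psi(\rho)\text{ ,}\qquad
\Psi(\rho)=\rho^{-\beta}e^{-(1+i\lambda\eta)(t_{0}-1/\rho)}\text{ .}
\end{equation*}
The function $\Psi$ is holomorphic and bounded by $Ce^{C\lambda|\eta|}$ in a
fixed ellipse whose foci are the endpoints of $J^{\prime}$. Truncate its
Chebyshev expansion at degree $n$. The error on $J^{\prime}$ is at most
$Ce^{C\lambda|\eta|-c_{2}n}$. The coefficients of the resulting polynomial in
$\rho$ have absolute values of sum at most $C^{n+1}e^{C\lambda|\eta|}$. With
(\ref{4.7}), this yields
\begin{equation*}
|\widehat{g_{-}}(\lambda\eta)|\leq Ce^{C\lambda|\eta|}
\left(C^{n}e^{-c_{1}\lambda}+e^{-c_{2}n}\right)+Ce^{-c\lambda}\text{ .}
\end{equation*}
Take $n=\lfloor\sigma\lambda\rfloor$, with $\sigma>0$ so small that
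$C^{n}\leq e^{c_{1}\lambda/2}$. Then
$\widehat{g_{-}}(\lambda\eta)=O(e^{-c\lambda})$ for $|\eta|\leq2\eta_{0}$, if
$\eta_{0}$ is small enough.

Finally, let $t\leq t_{0}-4\delta$ and $|\eta_{1}|\leq\eta_{0}$. Replacing $g$ by
$g_{-}$ changes the integral (\ref{4.4}) by $O(e^{-c\lambda})$. The new integral
equals
\begin{equation*}
\sqrt{\frac{\lambda}{2\pi}}\int e^{i\lambda t\eta-\lambda(\eta-\eta_{1})^{2}/2}\,
\widehat{g_{-}}(\lambda\eta)\,d\eta\text{ .}
\end{equation*}
It is $O(e^{-c\lambda})$, since $\widehat{g_{-}}$ is uniformly bounded and
$\widehat{g_{-}}(\lambda\eta)$ is exponentially small for $|\eta|\leq2\eta_{0}$.

\section*{Appendix}

We return to the original variables and prove the two corollaries.

\subsection*{Uniform observation estimate (proof of Corollary
\ref{corollary1.2})}

If the estimate fails, there are solutions $f_{n}$, with parameters
$\epsilon_{n}\leq T/(4D)$ and data $f_{0,n}$ of norm $1$, for which the
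observation tends to $0$ while the left-hand side exceeds $\delta$. We may assume
that $\epsilon_{n}\to\epsilon_{*}\geq0$ and $f_{0,n}\rightharpoonup f_{0}$. Put
$u_{n}=1_{(0,T)\times\Omega}\av{f_{n}}$. This sequence is bounded in
$L^{\infty}_{t}L^{2}_{x}$.

For $\phi\in C_{0}^{\infty}(\Omega)$, let $\phi^{\epsilon}$ be the solution of
(\ref{1.1}) with datum $\phi$. The adjoint semigroup is obtained by reversing
velocities, so that
\begin{equation*}
\int_{\Omega}u_{n}(t,x)\phi(x)\,dx
=\int_{\Omega}\av{f_{0,n}(x,v)\,\phi^{\epsilon_{n}}(t,x,-v)}\,dx\text{ .}
\end{equation*}
The functions $\phi^{\epsilon_{n}}$ converge strongly in
$L^{2}((0,T)\times\Omega\times\Sp)$. If $\epsilon_{*}>0$, the limit is
$\phi^{\epsilon_{*}}$, by the Dyson series. If $\epsilon_{*}=0$, the limit is the
solution of the Dirichlet diffusion equation with datum $\phi$. This is the
diffusion limit \cite[Theorem 3.1]{BP}, combined with the energy bound
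$\Vert\phi^{\epsilon}-\av{\phi^{\epsilon}}\Vert_{L^{2}}\leq C\epsilon$.

Therefore $\int u_{n}\phi\,dx\to\int u\phi\,dx$ in $L^{2}(0,T)$, where $u$ is the
density of the limit problem with datum $f_{0}$. By approximation, this holds for
all $\phi\in L^{2}(\Omega)$. Now $u=0$ in $(T/2,T)\times\omega$. If
$\epsilon_{*}>0$, Theorem \ref{theorem1.1} applies, because
$2\epsilon_{*}L<2\epsilon_{*}D\leq T/2$. If $\epsilon_{*}=0$, we use unique
continuation and backward uniqueness for the heat equation. In both cases
$u\equiv0$ and $\av{f_{0}}=0$. Thus $\av{f_{0,n}}\to0$ in $H^{-1}(\Omega)$, and by
dominated convergence
\begin{equation}
\iint_{|\xi|\leq R}|\widehat{u_{n}}(\tau,\xi)|^{2}\,d\tau\,d\xi\longrightarrow0
\qquad\text{for every }R>0\text{ .}
\tag{A.1}\label{A.1}
\end{equation}

It remains to show that $f_{n}(T)\to0$. By Duhamel's formula,
$u_{n}=1_{(0,T)\times\Omega}(K_{n}u_{n}+b_{n})$. The uncollided density $b_{n}$
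vanishes in $\Omega$ for $t>T/4$, and
$\Vert b_{n}\Vert_{L^{1}_{t}L^{2}_{x}}\leq C\epsilon_{n}^{2}$. The operator
$K_{n}$ has the symbol
\begin{equation*}
m_{n}=\av{(1+is)^{-1}}\text{ ,}\qquad
s=(\epsilon_{n}^{2}\tau+\epsilon_{n}v\cdot\xi)/a\text{ .}
\end{equation*}
If $\epsilon_{*}>0$, then $m_{n}\to0$ as $|\xi|\to\infty$, uniformly in $\tau$
and $n$. So $K_{n}u_{n}\to0$ in $L^{2}$ by (\ref{A.1}). If $\epsilon_{*}=0$, note
that $|s|\geq\epsilon_{n}|\xi|/(2a)$ on a set of velocities of fixed measure.
Hence
\begin{equation*}
1-\operatorname{Re}m_{n}=\av{s^{2}/(1+s^{2})}
\geq c\min(\epsilon_{n}^{2}|\xi|^{2},1)\text{ .}
\end{equation*}
Taking the scalar product of the equation with $u_{n}$ gives
\begin{equation*}
\iint\min(|\xi|^{2},\epsilon_{n}^{-2})\,|\widehat{u_{n}}|^{2}\,d\tau\,d\xi
\leq C\text{ ,}
\end{equation*}
and $u_{n}\to0$ in $L^{2}$ by (\ref{A.1}). In both cases, $u_{n}\to0$ in
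$L^{2}((T/4,T)\times\Omega)$. Finally, the decay of the energy and Duhamel's
formula give
\begin{equation*}
\frac{T}{2}\Vert f_{n}(T)\Vert_{L^{2}}^{2}
\leq\int_{T/2}^{T}\Vert f_{n}(t)\Vert_{L^{2}}^{2}\,dt
\leq\Vert u_{n}\Vert_{L^{2}((T/4,T)\times\Omega)}^{2}\longrightarrow0\text{ .}
\end{equation*}
The left-hand side of the estimate thus tends to $0$, a contradiction.

\subsection*{Billiard paths near the boundary (proof of Corollary
\ref{corollary1.4})}

Since (\ref{1.2}) implies null controllability by duality, it suffices, by
Theorem \ref{theorem1.3}, to find billiard paths of any length $\ell$ which avoid
$\overline{\omega}$.

Let $\varrho$ be the distance to $\partial\Omega$. Choose a collar
$\{\varrho\leq r\}$, disjoint from $\overline{\omega}$, in which $\varrho$ is
$C^{3}$ and
\begin{equation*}
-\nabla^{2}\varrho(v,v)\geq c_{0}\left(1-(v\cdot\nabla\varrho)^{2}\right)
\qquad\text{for }v\in\Sp\text{ ,}
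\end{equation*}
with $c_{0}>0$. Along a unit speed billiard trajectory $\gamma$ in the collar,
put
\begin{equation*}
y=\varrho\circ\gamma\text{ ,}\qquad
q=-\nabla^{2}\varrho(\gamma^{\prime},\gamma^{\prime})\text{ ,}\qquad
E=\tfrac{1}{2}(y^{\prime})^{2}+qy\text{ .}
\end{equation*}
Between reflections, $y^{\prime\prime}=-q$ and $|q|+|q^{\prime}|\leq C$. Hence
$|E^{\prime}|=|q^{\prime}|y\leq Cy$. At a reflection, $y=0$ and $y^{\prime}$
changes sign, so $E$ is continuous. As long as $E\leq1/4$, we have
$q\geq c_{0}/2$, and therefore $y\leq2E/c_{0}$ and $|E^{\prime}|\leq CE$.

Start close to the boundary with $y^{\prime}=0$, so that $E(0)>0$ is as small as
we wish. By Gronwall's lemma, $E$ stays between $e^{-C(\ell+1)}E(0)$ and
$e^{C(\ell+1)}E(0)$ up to length $\ell+1$. In particular, the trajectory stays in
the collar. At each reflection $|y^{\prime}|=\sqrt{2E}$ is bounded below. As
$|y^{\prime\prime}|\leq C$, the reflections are transversal and cannot
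accumulate. A subarc of length $\ell$ with both ends in $\Omega$ is the required
path.

\end{document}
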